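\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\SUB}{\mathbf{SUB}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\hL}{{\widehat{L}}}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\utr}{\trianglelefteq}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\setm}[2]{\{{#1}\mid{#2}\}}
\newcommand{\St}{\textup{(S)}}
\newcommand{\Ud}{\textup{(U)}}
\newcommand{\Bo}{\textup{(B)}}
\newcommand{\Ct}[1]{\textup{(C$_{#1}$)}}
\newcommand{\Ht}[1]{\textup{(H$_{#1}$)}}
\DeclareMathOperator{\J}{J}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{named}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Order-convex sets and pairs of ideals]
{Order-convex sets in posets of finite length:\\
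a short proof by pairs of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semenova and Wehrung proved that the sublattices of the lattices $\Co(P)$ of
order-convex subsets of posets $P$ of length at most $n$ form, up to
isomorphism, a finitely based variety $\SUB_n$. We give a short self-contained
proof, which also shows the following:
\begin{itemize}
\item[(1)] The original basis can be replaced by a simpler one. In particular,
the Bond identity is redundant.
\item[(2)] A finite lattice in $\SUB_n$ with $m$ join-irreducible elements
embeds into $\Co(P)$ for a poset $P$ of length at most $n$ with at most $4m$
elements.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $(P,\utr)$ be a poset. A set $X\subseteq P$ is \emph{order-convex} if it
contains every element lying between two of its members. Ordered by inclusion,
these sets make up the lattice $\Co(P)$, studied by G.~Birkhoff and
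M.\,K. Bennett~\cite{BB}. Write $\SUB$ for the class of lattices embeddable into
some $\Co(P)$, and $\SUB_n$ for the class obtained when $P$ is required to have
length at most~$n$. M.~Semenova and F.~Wehrung showed in \cite{SeWe1} that $\SUB$
is defined by three identities \St, \Ud, \Bo. Building on this, they obtained
the following result \cite[Theorem~6.4 and Corollary~6.5]{SeWe2}.

\begin{named}
For each $n\geq1$, the class $\SUB_n$ is a finitely based variety. A basis
consists of \St, \Ud, \Bo, \Ht{n}, and \Ht{k,n+1-k} for $1<k<n$.
\end{named}

Their proof, the only one we know of, uses the machinery of \cite{SeWe1}:
Udav-Bond partitions, Stirlitz tracks, and an analysis of oriented paths in a
poset $R$ built from the join-dependency relation. It then translates two
families of identities into statements on tracks and back. The proof below uses
no result of either paper.

It starts from the following observation. Given an embedding
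$\varphi\colon L\to\Co(P)$ and $z\in P$, the sets
\[
A=\setm{x}{\varphi(x)\text{ has no element }\trianglerighteq z},\qquad
B=\setm{x}{\varphi(x)\text{ has no element }\utr z}
\]
are ideals of $L$, and $z\in\varphi(x)$ exactly when $x\notin A\cup B$. As $z$
moves up, $A$ grows and $B$ shrinks. We therefore take pairs of ideals as points
and compare them by inclusion. The order axioms and the convexity of the images
are then automatic. Preservation of joins comes down to one application of \St\
(Lemma~\ref{L:Step}). To bound the length, we do not examine the chains of this
poset; we attach to each point a level between $0$ and $n$.

Theorem~\ref{T:Main} proves in this way that $\SUB_n$ is a finitely based
variety, with a simpler basis. It also gives representations of length at most
$n$ by tree-like posets and, for finite lattices, by finite posets. These take
the place of the two clauses of \cite[Theorem~6.4]{SeWe2} about the auxiliary
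posets $R$ and $\Gamma$ of \cite{SeWe1}, which we do not construct or discuss.
Section~\ref{S:H}, which is not needed for Theorem~\ref{T:Main}, recovers the
original basis.

Several ingredients come from earlier work. The identities \St\ and \Ud, their
verification in $\Co(P)$, and the passage to the filter lattice are taken from
\cite{SeWe1}. Lemmas~\ref{L:Two} and~\ref{L:Step} are counterparts, for ideals, of
Proposition~5.1 and Lemma~5.2 there. The first is also an instance of the
classical relation between pairwise incompatible elements and finite unions of
ideals, usually traced to P.~Erd\H{o}s and A.~Tarski~\cite{ErTa}. Our sequences of
steps and our identities \Ct{k,l} are modelled on the Stirlitz tracks and the
identities \Ht{k,l} of \cite{SeWe1,SeWe2}. The tree-like poset is obtained by a
standard unfolding, akin to \cite[Section~7]{SeWe1}.

\section{Basic concepts}\label{S:Basic}

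A poset has \emph{length at most $n$} if it has no chain with $n+2$ elements. It
is \emph{tree-like} if it has no infinite bounded chain and its undirected
covering graph has no cycle. We write $\J(L)$ for the set of nonzero
join-irreducible elements of a lattice $L$. An \emph{ideal} is a down-set closed
under binary joins, and \emph{it may be empty}. An inequality $s\leq t$ between
lattice terms is regarded as the identity $s\vee t=t$.

Let $X\in\Co(P)$ and $z\in P\setminus X$. We say that $X$ \emph{lies below}
(resp., \emph{above}) $z$ if some element of $X$ does. By convexity, $X$ cannot
lie on both sides of~$z$. An element $z\notin X\cup Y$ belongs to $X\vee Y$ if and
only if $X$ and $Y$ lie on opposite sides of $z$. Reversing the order of $P$ does
not change $\Co(P)$; this is what ``by duality'' refers to.

With $b'=b\wedge(b_0\vee b_1)$, the Stirlitz and Udav identities read
\begin{gather}
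a\wedge(b'\vee c)=(a\wedge b')\vee\bigvee_{i<2}
\Bigl(a\wedge(b_i\vee c)\wedge\bigl((b'\wedge(a\vee b_i))\vee c\bigr)\Bigr),
\tag{S}\\
x\wedge(x_0\vee x_1)\wedge(x_1\vee x_2)\wedge(x_0\vee x_2)=
\bigvee_{i<3}\bigl(x\wedge x_i\wedge(x_{i+1}\vee x_{i+2})\bigr),\tag{U}
\end{gather}
where the indices in \Ud\ are taken modulo $3$. In both, $\geq$ holds in every
lattice.

\begin{lemma}\label{L:SU}
Every $\Co(P)$ satisfies \St\ and \Ud.
\end{lemma}

\begin{proof}
Let $z\in A\cap(B'\vee C)$. If $z\in B'\cup C$, then $z$ belongs to the right side
of \St. Otherwise, by duality, assume $u\tr z\tr v$ with $u\in C$ and $v\in B'$.
Since $v\in B_0\vee B_1$, there are $i<2$ and $w\in B_i$ with $v\utr w$. Then
$z\in B_i\vee C$ and $v\in B'\cap(A\vee B_i)$, so $z$ belongs to the joinand of
index $i$.

If $z$ belongs to the left side of \Ud\ but not to the right side, then it
belongs to no $X_i$. Hence any two of $X_0$, $X_1$, $X_2$ lie on opposite sides
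of $z$, which is impossible.
\end{proof}

Let $\hL$ be the lattice of nonempty filters of $L$ under reverse inclusion, so
that joins are intersections. Identifying $x\in L$ with its principal filter
makes $L$ a sublattice of $\hL$. Any bound of $L$ remains a bound of $\hL$, and
$\hL=L$ if $L$ is finite. The next lemma is standard.

\begin{lemma}\label{L:Fil}
For any lattice $L$, the following hold:
\begin{enumerate}
\item[(i)] $\hL$ satisfies every identity of $L$.
\item[(ii)] If $p\leq y\vee c$ in $\hL$, there is a minimal $q\leq y$ with
$p\leq q\vee c$.
\item[(iii)] If $x\nleq y$ in $L$, there is $p\in\J(\hL)$ with $p\leq x$ and
$p\nleq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction on a term, its value at filters $f_1,\dots,f_m$ is the upward
closure of the set of its values on $f_1\times\dots\times f_m$; see also
\cite[Section~I.4]{GLT}.

(ii) Apply Zorn's Lemma to the filters $q\supseteq y$ with $q\cap c\subseteq p$.

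(iii) Take a filter $p$ maximal among those containing $x$ and omitting $y$. All
strictly larger filters contain $y$, so $p$ is not the intersection of two of
them.
\end{proof}

\section{The identities \Ct{k,l}}\label{S:C}

\begin{definition}
Put $F(x_0;y)=x_0$ and $G(x_0;y)=x_0\wedge y$. For $k\geq1$, put
\begin{align*}
F(x_0,\dots,x_k;y)&=x_0\wedge\bigl(y\vee F(x_1,\dots,x_k;y)\bigr),\\
G(x_0,\dots,x_k;y)&=(x_0\wedge x_1)\vee
\Bigl(x_0\wedge\bigl(y\vee G(x_1,\dots,x_k;y)\bigr)\Bigr).
\end{align*}
For $k,l\geq1$, let $\vec x=(t,x_1,\dots,x_k)$ and $\vec y=(t,y_1,\dots,y_l)$. We
denote by \Ct{k,l} the identity
\[
F(\vec x;y_1)\wedge F(\vec y;x_1)\leq G(\vec x;y_1)\vee G(\vec y;x_1).
\]
\end{definition}

For example, \Ct{1,1} is the distributive law.

\begin{lemma}\label{L:Chain}
Let $X_0,\dots,X_k,Y\in\Co(P)$, and let $z$ belong to $F(X_0,\dots,X_k;Y)$ but not
to $G(X_0,\dots,X_k;Y)$. If $Y$ has an element below $z$, then $P$ has a chain
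$z=z_0\tr\dots\tr z_k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$, and write
$F'$, $G'$ for the values of $F$, $G$ at $(X_1,\dots,X_k;Y)$. By hypothesis,
$z\in X_0\cap(Y\vee F')$, while $z\notin X_1$ and $z\notin Y\vee G'$. As
$F'\subseteq X_1$, we get $z\notin Y\cup F'$. Since $Y$ lies below $z$, there is
$z_1\in F'$ with $z\tr z_1$. We have $z_1\notin G'$, for otherwise
$z\in Y\vee G'$. The induction hypothesis now applies to $z_1$.
\end{proof}

\begin{proposition}\label{P:C}
If $P$ has length at most $k+l-1$, then $\Co(P)$ satisfies \Ct{k,l}.
\end{proposition}

\begin{proof}
Suppose that $z$ belongs to the left side but not to the right side. Then
$z\in T\cap(X_1\vee Y_1)$ and $z\notin X_1\cup Y_1$. By duality, assume that $Y_1$
lies below $z$ and $X_1$ above $z$. Lemma~\ref{L:Chain} and its dual give a chain
of length $k$ going up from $z$ and a chain of length $l$ going down from $z$.
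Their union has length $k+l$, a contradiction.
\end{proof}

\section{Pairs of ideals}\label{S:Pairs}

Throughout this section, $L$ satisfies \St\ and \Ud; hence so does $\hL$. For any
ideals $A$ and $B$ of $\hL$,
\begin{equation}\label{Eq:Out}
x\notin A\text{ and }y\notin B\quad\text{imply}\quad x\vee y\notin A\cup B.
\end{equation}
In particular, an ideal contained in $A\cup B$ is contained in $A$ or in $B$. For
$p\in\J(\hL)$, put $N_p=\setm{x\in\hL}{p\nleq x}$.

\begin{lemma}\label{L:Two}
The set $N_p$ is either an ideal or the union of two incomparable ideals.
\end{lemma}

\begin{proof}
Call $x,y\in N_p$ \emph{opposite} if $p\leq x\vee y$. No three elements of $N_p$
are pairwise opposite, since \Ud\ with $x=p$ would then express $p$ as a join of
three smaller elements. If $N_p$ is not an ideal, choose opposite elements $a$,
$b$, and put
\[
A=\setm{x}{p\nleq x\vee a},\qquad B=\setm{x}{p\nleq x\vee b}.
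\]
These are down-sets, $a\in A\setminus B$, and $b\in B\setminus A$. Their union is
$N_p$, because no element is opposite to both $a$ and $b$. If $x,y\in A$, then
$x\vee a$ and $y\vee a$ are both opposite to $b$, hence not to each other; that
is, $x\vee y\in A$. So $A$ is an ideal, and so is $B$ by symmetry.
\end{proof}

For each $p\in\J(\hL)$, fix ideals $A$, $B$ with union $N_p$: take $N_p$ and $\es$
in the first case of Lemma~\ref{L:Two}, and two incomparable ideals in the
second. The triples $(p,A,B)$ and $(p,B,A)$ are the two \emph{points over $p$}.
Let $\Omega$ be the set of all points. We write
$\alpha=(p_\alpha,A_\alpha,B_\alpha)$ and $\alpha^*=(p_\alpha,B_\alpha,A_\alpha)$.
Thus
\begin{equation}\label{Eq:Point}
p_\alpha\leq x\quad\Longleftrightarrow\quad x\notin A_\alpha\cup B_\alpha.
\end{equation}
The point $\alpha$ is \emph{inner} if $A_\alpha$ and $B_\alpha$ are both nonempty,
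or equivalently, incomparable.

\begin{definition}
For $\alpha,\beta\in\Omega$, let $\alpha\sqsubseteq\beta$ mean that
$A_\alpha\subseteq A_\beta$ and $B_\alpha\supseteq B_\beta$. We write
$\alpha\nearrow\beta$, and speak of a \emph{step}, if in addition $\alpha$ is
inner and $p_\beta$ is a minimal element of $B_\alpha\setminus A_\alpha$.
\end{definition}

The relation $\sqsubseteq$ is a partial order, and $\alpha\mapsto\alpha^*$ reverses
it.

\begin{lemma}\label{L:Step}
If $\alpha$ is inner and $y\in B_\alpha\setminus A_\alpha$, then there is a step
$\alpha\nearrow\beta$ with $p_\beta\leq y$.
\end{lemma}

\begin{proof}
Write $\alpha=(p,A,B)$ and choose $c\in A\setminus B$. By \eqref{Eq:Out} and
\eqref{Eq:Point},
\begin{equation}\label{Eq:c}
x\notin A\quad\Longleftrightarrow\quad p\leq x\vee c,
\qquad\text{for all }x\in\hL.
\end{equation}
So Lemma~\ref{L:Fil}(ii) gives a minimal $q\leq y$ outside $A$, and $q\in B$. Since
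$A$ is a nonempty ideal, $q$ is join-irreducible and $A\subseteq N_q$. Hence one of
the points $\beta=(q,A',B')$ over $q$ satisfies $A\subseteq A'$. It remains to
prove that $B'\subseteq B$.

We may assume $B'\neq\es$, so that $\beta$ is inner. Every element of $B'$ is then
below an element of $B'\setminus A'$, so it suffices to show that each
$z\in B'\setminus A'$ belongs to $B$. Let $w$ be the join of $c$ with some element
of $A'\setminus B'$. Then $c\leq w\in A'\setminus B'$, and $q\leq w\vee z$ by
\eqref{Eq:Out}.

Apply \St\ with $(a,b,b_0,b_1,c)=(p,q,w,z,c)$. Here $b'=q$, the left side is $p$,
and $p\wedge q<p$. As $p$ is join-irreducible, some $v\in\set{w,z}$ satisfies
\[
p\leq v\vee c\qquad\text{and}\qquad p\leq\bigl(q\wedge(p\vee v)\bigr)\vee c.
\]
By \eqref{Eq:c} and the minimality of $q$, the second inequality gives
$q\leq p\vee v$. Since $q\nleq v$, it follows that $p\nleq v$. The first inequality
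now rules out $v=w$, because $c\leq w$. Thus $v=z$. We have $z\in N_p$, and
$z\notin A$ by \eqref{Eq:c}. Therefore $z\in B$.
\end{proof}

\begin{lemma}\label{L:Eval}
Let $\alpha_0\nearrow\dots\nearrow\alpha_k$, put $p_i=p_{\alpha_i}$, and let
$c\in A_{\alpha_0}\setminus B_{\alpha_0}$. Then
\[
F(p_0,\dots,p_k;c)=p_0\qquad\text{and}\qquad G(p_0,\dots,p_k;c)<p_0.
\]
\end{lemma}

\begin{proof}
For $k=0$, this holds because $p_0\nleq c$. Let $k\geq1$. From
$\alpha_0\sqsubseteq\alpha_1$ we get $c\in A_{\alpha_1}\setminus B_{\alpha_1}$. By
induction, $F(p_1,\dots,p_k;c)=p_1$ and $g=G(p_1,\dots,p_k;c)<p_1$. Now
$p_0\leq c\vee p_1$ by \eqref{Eq:Out}, which gives the equality. The minimality of
$p_1$ in $B_{\alpha_0}\setminus A_{\alpha_0}$ forces $g\in A_{\alpha_0}$. So both
$p_1$ and $c\vee g$ belong to $N_{p_0}$, and
$(p_0\wedge p_1)\vee(p_0\wedge(c\vee g))<p_0$ by join-irreducibility.
\end{proof}

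Define the \emph{rank} $r(\alpha)$ as the supremum of the integers $k\geq0$ for
which there is a sequence $\alpha=\alpha_0\nearrow\dots\nearrow\alpha_k$.

\begin{proposition}\label{P:Rank}
Let $n\geq1$, and suppose that $L$ also satisfies \Ct{k,n+1-k} for
$1\leq k\leq n$. Then $r(\alpha)+r(\alpha^*)\leq n$ for all $\alpha\in\Omega$.
\end{proposition}

\begin{proof}
If $\alpha$ is not inner, both ranks are zero. If it is inner, both are positive
by Lemma~\ref{L:Step}. So if their sum exceeds $n$, there are $k,l\geq1$ with
$k+l=n+1$ and sequences
\[
\alpha\nearrow\alpha_1\nearrow\dots\nearrow\alpha_k,\qquad
\alpha^*\nearrow\beta_1\nearrow\dots\nearrow\beta_l.
\]
Evaluate \Ct{k,l} in $\hL$ at $t=p_\alpha$, $x_i=p_{\alpha_i}$, $y_j=p_{\beta_j}$.
Since $y_1\in A_\alpha\setminus B_\alpha$ and
$x_1\in A_{\alpha^*}\setminus B_{\alpha^*}$, Lemma~\ref{L:Eval} applies to both
sequences. The left side equals $p_\alpha$, and the right side is a join of two
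elements smaller than $p_\alpha$. This is a contradiction.
\end{proof}

\section{The variety $\SUB_n$}\label{S:Main}

\begin{theorem}\label{T:Main}
For a lattice $L$ and an integer $n\geq1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $L\in\SUB_n$.
\item[(ii)] $L$ satisfies \St, \Ud, and \Ct{k,n+1-k} for $1\leq k\leq n$.
\item[(iii)] $L$ embeds into $\Co(P)$ for a poset $P$ of length at most $n$, with
$|P|\leq4|\J(L)|$ if $L$ is finite.
\item[(iv)] $L$ embeds into $\Co(Q)$ for a tree-like poset $Q$ of length at
most~$n$.
\end{enumerate}
The embeddings can be chosen to preserve the existing bounds. In particular,
$\SUB_n$ is a finitely based variety.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) follows from Lemma~\ref{L:SU} and Proposition~\ref{P:C}.

(ii)$\Rightarrow$(iii) Let $P$ consist of the pairs $(\alpha,i)$ with
$\alpha\in\Omega$ and $i\in\set{r(\alpha^*),\,n-r(\alpha)}$. By
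Proposition~\ref{P:Rank}, each such pair satisfies
\begin{equation}\label{Eq:Level}
0\leq r(\alpha^*)\leq i\leq n-r(\alpha)\leq n.
\end{equation}
Define a strict order on $P$ by
\[
(\alpha,i)\tr(\beta,j)\quad\Longleftrightarrow\quad
\alpha\sqsubseteq\beta\text{ and }i<j.
\]
Then $P$ has length at most $n$, and $|P|\leq4|\J(L)|$ if $L$ is finite. For
$x\in L$, put
\[
\varphi(x)=\setm{(\alpha,i)\in P}{p_\alpha\leq x}.
\]
If $\gamma\sqsubseteq\alpha\sqsubseteq\beta$, then
$A_\alpha\cup B_\alpha\subseteq A_\beta\cup B_\gamma$. So $\varphi(x)$ is
order-convex by \eqref{Eq:Point}. Clearly $\varphi$ preserves meets and the
existing bounds, and it is one-to-one by Lemma~\ref{L:Fil}(iii).

For joins, let $(\alpha,i)$ belong to $\varphi(x\vee y)$ but to neither
$\varphi(x)$ nor $\varphi(y)$. Then $A_\alpha\cup B_\alpha$ contains $x$ and $y$ but
not $x\vee y$. Exchanging $x$ and $y$ if necessary, we have
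$x\in A_\alpha\setminus B_\alpha$ and $y\in B_\alpha\setminus A_\alpha$; in
particular, $\alpha$ is inner. Lemma~\ref{L:Step} gives steps
$\alpha\nearrow\beta$ and $\alpha^*\nearrow\gamma^*$ with $p_\beta\leq y$ and
$p_\gamma\leq x$. Hence $\gamma\sqsubseteq\alpha\sqsubseteq\beta$, while
$r(\beta)<r(\alpha)$ and $r(\gamma^*)<r(\alpha^*)$. By \eqref{Eq:Level},
\[
\bigl(\gamma,r(\gamma^*)\bigr)\tr(\alpha,i)\tr\bigl(\beta,n-r(\beta)\bigr).
\]
The first of these elements is in $\varphi(x)$ and the last is in $\varphi(y)$.
Therefore $(\alpha,i)\in\varphi(x)\vee\varphi(y)$, and $\varphi$ is a lattice
embedding.

(iii)$\Rightarrow$(iv) Let $Q$ be the set of nonempty finite sequences in $P$
whose consecutive terms are distinct and comparable. Let $e(s)$ be the last term
of $s\in Q$. Joining each sequence to its one-term extensions makes $Q$ a forest.
Direct each edge towards the end where $e$ is larger, and order $Q$ by directed
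paths. Then $e$ is strictly increasing, so $Q$ has length at most $n$. Every
covering pair is an edge of the forest, so $Q$ is tree-like.

The map $X\mapsto e^{-1}[X]$ from $\Co(P)$ to $\Co(Q)$ is one-to-one and preserves
meets and bounds. It preserves joins as well: if $x\tr e(s)\tr y$, then $s$ lies
between its extensions by $x$ and by $y$. Compose this map with the embedding
in~(iii).

(iv)$\Rightarrow$(i) is immediate.
\end{proof}

Omitting the levels reproves the representation theorem of \cite{SeWe1}, without
\Bo\ and with a linear bound on the poset in place of a quadratic one.

\begin{corollary}
The class $\SUB$ is defined by \St\ and \Ud. A finite $L\in\SUB$ embeds into some
$\Co(P)$ with $|P|\leq2|\J(L)|$.
\end{corollary}

\begin{proof}
The identities are necessary by Lemma~\ref{L:SU}. Conversely, take
$P=(\Omega,\sqsubseteq)$ and $\varphi(x)=\setm{\alpha}{p_\alpha\leq x}$ in the proof
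of (ii)$\Rightarrow$(iii). Ranks are then not needed.
\end{proof}

\section{The identities \Bo, \Ht{n}, and \Ht{k,l}}\label{S:H}

We now recall the remaining identities of \cite{SeWe1,SeWe2} and compare them
with ours. The Bond identity \Bo\ states that
$h=x\wedge(a_0\vee a_1)\wedge(b_0\vee b_1)$ satisfies
\[
h=\bigvee_{i<2}\Bigl((h\wedge a_i)\vee(h\wedge b_i)\vee
\bigl(h\wedge(a_0\vee b_i)\wedge(a_1\vee b_{1-i})\bigr)\Bigr).
\]
For $m\geq1$ and variables $x_0,\dots,x_m,x'_1,\dots,x'_m$, put $u_m=x_m$ and
\begin{align*}
e_i(s)&=x_i\wedge(s\vee x'_{i+1}),\qquad u_i=e_i(u_{i+1})&&(0\leq i<m),\\
v_i&=(x_i\wedge u_{i+1})\vee(x_i\wedge x'_{i+1})&&(0\leq i<m),\\
w_i&=(x'_{i+1}\vee x'_{i+2})\wedge e_i\bigl(u_{i+1}\wedge(x_i\vee x'_{i+2})\bigr)
&&(0\leq i<m-1).
\end{align*}
Let $E_i=e_0\circ\dots\circ e_{i-1}$, with $E_0$ the identity map. Put $U_m=u_0$,
and let $D_m$ be the set of all terms $E_i(v_i)$ and $E_i(w_i)$; these are the
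terms $V_{i,m}$ and $W_{i,m}$ of \cite{SeWe2}. Write $U'_m$, $D'_m$ for the same
objects in variables $y_j$, $y'_j$. The identity \Ht{m} is $U_m=\bigvee D_m$. With
$x_0=y_0=t$ and $h=U_k\wedge U'_l$, the identity \Ht{k,l} is
\[
h=\bigvee_{d\in D_k}(d\wedge U'_l)\vee\bigvee_{d\in D'_l}(U_k\wedge d)\vee
\bigl(h\wedge(x_1\vee y'_1)\wedge(x'_1\vee y_1)\bigr).
\]
Since $v_i,w_i\leq u_i$ and $E_i(u_i)=U_m$, the inequality $\geq$ holds in every
lattice for each of these identities.

\begin{lemma}\label{L:HValid}
If $P$ has length at most $n$, then $\Co(P)$ satisfies \Bo, \Ht{n}, and \Ht{k,l}
for all $k,l\geq1$ with $k+l=n+1$.
\end{lemma}

\begin{proof}
For \Bo, let $z$ belong to the left side; we may assume that it belongs to none of
the $A_i$, $B_i$. Then $A_0$, $A_1$ lie on opposite sides of $z$, and so do $B_0$,
$B_1$. Thus $z\in(A_0\vee B_i)\cap(A_1\vee B_{1-i})$ for some $i<2$, as required.

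Next, evaluate the above terms in $\Co(P)$, and let $z_0$ belong to $U_m$ but to no
member of $D_m$. We construct $z_i\in u_i$ and $z'_i\in X'_i$, for $1\leq i\leq m$,
with $z_{i-1}$ strictly between $z'_i$ and $z_i$. Suppose this is done up to an
index $i<m$. For $S\in\Co(P)$, the relation $z_i\in S$ implies $z_0\in E_i(S)$.
Hence $z_i\notin v_i$, and $z_i\notin w_i$ if $i<m-1$. So $z_i$ belongs to
$u_{i+1}\vee X'_{i+1}$ but to neither joinand, which provides $z_{i+1}$ and
$z'_{i+1}$.

The direction never changes, because
$z'_{i+1}\tr z_i\tr z_{i+1}\tr z'_{i+2}$ or its dual would give $z_i\in w_i$. Thus
$z'_1,z_0,z_1,\dots,z_m$ is strictly monotone, with $z'_1\in X'_1$ and $z_1\in X_1$.
For $m=n$ this is impossible, which proves \Ht{n}.

An element $z_0$ violating \Ht{k,l} yields two such sequences. If they run in the
same direction, then $z_0\in(X_1\vee Y'_1)\cap(X'_1\vee Y_1)$, so $z_0$ belongs to
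the last joinand. If they run in opposite directions, they give a chain of length
$k+l=n+1$. Both cases are contradictory.
\end{proof}

\begin{lemma}\label{L:HC}
In any lattice, \Ht{k,l} implies \Ct{k,l}, and \Ht{n} implies \Ct{n,1} and
\Ct{1,n}.
\end{lemma}

\begin{proof}
Substitute $y$ for every $x'_i$, and put $g_i=G(x_i,\dots,x_m;y)$. Then
$U_m=F(x_0,\dots,x_m;y)$, and
\[
v_i\leq(x_i\wedge x_{i+1})\vee(x_i\wedge y)\leq g_i,\qquad
w_i\leq x_i\wedge y\leq g_i,\qquad e_i(g_{i+1})\leq g_i.
\]
So every member of $D_m$ lies below $g_0$. Hence \Ht{n} gives
$F(x_0,\dots,x_n;y)\leq G(x_0,\dots,x_n;y)$, which implies \Ct{n,1} and \Ct{1,n}.

In \Ht{k,l}, substitute $y_1$ for every $x'_i$ and $x_1$ for every $y'_j$. The left
side becomes that of \Ct{k,l}. The last joinand lies below
$t\wedge x_1\leq G(\vec x;y_1)$, and each of the others lies below $G(\vec x;y_1)$
or $G(\vec y;x_1)$.
\end{proof}

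Lemmas~\ref{L:HValid} and~\ref{L:HC}, together with Theorem~\ref{T:Main}, give the
theorem with its original basis.

\begin{corollary}
For $n\geq1$, the variety $\SUB_n$ is defined by \St, \Ud, \Bo, \Ht{n}, and
\Ht{k,n+1-k} for $1<k<n$. The same class is obtained if $k$ ranges over
$1\leq k\leq n$, or if \Bo\ is omitted.
\end{corollary}

\end{document}
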